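\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Htrace}{\mathbb{H}_{\mathrm{trace}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Recovery of tetrahedral frames via the kernel of a third order tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tetrahedral frames in $\R^3$ can be encoded by symmetric, traceless third order tensors subject to a quadratic constraint. Golovaty, Kurzke, Montero and Spirn proved that this encoding is a diffeomorphism, and that the four vectors of the frame are the maximizers of a determinant. We give a short proof of their theorem. Every symmetric, traceless third order tensor annihilates a matrix with eigenvalues $1,-1,0$. In an eigenbasis of this matrix, one of the constraint equations is a sum of three squares, and its vanishing leaves exactly the tensor of the standard tetrahedron. The determinant is then a monomial, and its maximizers can be read off.
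\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the recovery of a regular tetrahedron from its third moment. By a \emph{tetrahedral frame} we mean an unordered set of four unit vectors $\bb^1,\ldots,\bb^4\in\R^3$ whose pairwise inner products equal $-\frac13$. Its third moment
\begin{equation}\label{e:moment}
\Q=\sum_{\ell=1}^4\bb^\ell\otimes\bb^\ell\otimes\bb^\ell
\end{equation}
belongs to the space $\Htrace(3,3)$ of symmetric, traceless third order tensors on $\R^3$. Such tensors serve as order parameters for bent-core liquid crystals \cite{LR}.

Golovaty, Kurzke, Montero and Spirn \cite{GKMS} generate fields of tetrahedral frames by a Ginzburg-Landau relaxation in $\Htrace(3,3)$. Their method rests on a recovery theorem \cite[Theorem 4.2]{GKMS}, which identifies the frames with the solutions of $\Q\Q^T=\frac{32}{27}I(3)$ and extracts the frame from $\Q$ by maximizing a determinant. The proof, in \cite[Appendix B]{GKMS}, expands $\Q^T\Q$ in a basis of fourth order tensors to obtain a cubic identity for the blocks of $\Q$. It then studies a critical point of the determinant, separates two cases, and appeals to a planar recovery theorem.

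The fact that the constraint determines $\Q$ up to an orthogonal transformation has also appeared in other settings. The closest earlier work is that of Fox \cite[Theorem 1.4]{Fox}, who showed by direct computation that a harmonic cubic $P$ on $\R^3$ with $|\operatorname{Hess}P|^2=2c^2|\bx|^2$ is orthogonally equivalent to $c\,x_1x_2x_3$. Azzi, Desmorat, Kolev and Priziac \cite[Theorem 7.2]{ADKP} proved a corresponding characterization of cubic piezoelectricity tensors, and Nesterenko \cite{Nes} gave implicit equations for the orbit of $x_1x_2x_3$.

A standard way to begin such a classification is to place a basis vector at an extremum of the cubic on the sphere; see, e.g., \cite{Tk,Wal}. Here we take the basis from the \emph{kernel} of $\Q$, acting on symmetric matrices. The ingredients of this choice are classical: elements of the kernel are the conics apolar to the cubic (see, e.g., \cite{Ban}), and a real pencil of conics always has a degenerate member. What we add is the observation that, in an eigenbasis of a degenerate traceless member, the constraint can be solved by inspection.

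\subsection{Results and organization of the paper}

In Section~\ref{s:tensors} we fix notation, compute the tensor of the standard tetrahedron, and show that every $\Q\in\Htrace(3,3)$ has an orthonormal basis in which
\[
\Q_{i11}=\Q_{i22}=t_i,\qquad \Q_{i33}=-2t_i,\qquad i=1,2,3.
\]
In Section~\ref{s:recovery} we prove the full recovery theorem, including the diffeomorphism
\[
SO(3)/T\equiv\Htrace(3,3)\cap\left\{\Q\Q^T=\tfrac{32}{27}I(3)\right\}
\]
and the description of the maximizers. The heart of the proof is that, in the basis above, the blocks of $\Q$ satisfy
\[
|\Q_3|^2-|\Q_1|^2=2t_1^2+6t_2^2+4t_3^2,
\]
while the constraint makes the left side zero. We also record a way to compute the frame from one $3\times3$ eigenvalue problem. Section~\ref{s:discussion} compares the argument with the approach through extrema. None of the proofs uses a result from the works cited above.

\section{Symmetric, traceless 3rd order tensors}\label{s:tensors}

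\subsection{Notation}

Let $\be^1,\be^2,\be^3$ be the canonical basis of $\R^3$, and let $I(3)$ be the identity matrix. For matrices we write $\langle A,B\rangle=\tr(B^TA)$ and $|A|^2=\langle A,A\rangle$. We regard a symmetric third order tensor as a symmetric trilinear form, with components $\Q_{ijk}=\Q(\be^i,\be^j,\be^k)$ and blocks $\Q_i=(\Q_{ijk})_{j,k}$. It lies in $\Htrace(3,3)$ when all three blocks are traceless. As in \cite{GKMS}, $\Q$ is also viewed as the $3\times9$ matrix $(\Q_1|\Q_2|\Q_3)$, so that $(\Q\Q^T)_{ij}=\langle\Q_i,\Q_j\rangle$. Set
\[
\V=\Htrace(3,3)\cap\left\{\Q\Q^T=\tfrac{32}{27}I(3)\right\},\qquad
\eta_\Q(\ba)=\sum_{j=1}^3a_j\Q_j,\qquad
\mu_\Q(\ba)=\det\eta_\Q(\ba).
\]
Then $\eta_\Q(\ba)$ is the matrix of the bilinear form $\Q(\ba,\cdot,\cdot)$, and a symmetric tensor $\Q$ belongs to $\V$ if and only if
\begin{equation}\label{e:constraint}
\tr\eta_\Q(\ba)=0\quad\text{and}\quad|\eta_\Q(\ba)|^2=\tfrac{32}{27}|\ba|^2\qquad\text{for all }\ba\in\R^3.
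\end{equation}

Rotations act linearly by $(R\star\Q)(\bx,\by,\bz)=\Q(R^T\bx,R^T\by,R^T\bz)$. Since $\eta_{R\star\Q}(R\ba)=R\,\eta_\Q(\ba)R^T$, the set $\V$ is invariant and
\begin{equation}\label{e:equiv}
\mu_{R\star\Q}(R\ba)=\mu_\Q(\ba).
\end{equation}
In particular, we may use the components and blocks of $\Q$ in any orthonormal basis.

\subsection{The standard tetrahedron}

Consider the tetrahedral frame
\[
\{\bv^1,\ldots,\bv^4\}=\tfrac1{\sqrt3}\bigl\{(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\bigr\}.
\]
The \emph{tetrahedral group} $T$ is the finite group of rotations that permute these vectors. Let $\Q^0=\sum_\ell\bv^\ell\otimes\bv^\ell\otimes\bv^\ell$ and $s_0=\frac{4}{3\sqrt3}$.

\begin{lemma}\label{l:standard}
The components of $\Q^0$ with a repeated index vanish, and $\Q^0_{123}=s_0$. Moreover $\Q^0\in\V$, and the maximizers of $\mu_{\Q^0}$ on $\mathbb S^2$ are exactly $\bv^1,\ldots,\bv^4$.
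\end{lemma}

\begin{proof}
We have $\Q^0_{ijj}=\frac13\sum_\ell v^\ell_i=0$ and $\Q^0_{123}=4\cdot3^{-3/2}=s_0$. Hence
\[
\eta_{\Q^0}(\ba)=s_0\begin{pmatrix}0&a_3&a_2\\a_3&0&a_1\\a_2&a_1&0\end{pmatrix},
\qquad
\mu_{\Q^0}(\ba)=2s_0^3\,a_1a_2a_3,
\]
and \eqref{e:constraint} holds because $2s_0^2=\frac{32}{27}$. By the arithmetic-geometric mean inequality, $a_1a_2a_3\le3^{-3/2}$ on $\mathbb S^2$. Equality holds exactly when $a_1^2=a_2^2=a_3^2=\frac13$ and $a_1a_2a_3>0$, that is, when $\ba$ is one of the $\bv^\ell$.
\end{proof}

\subsection{A basis adapted to the kernel}

The next lemma does not involve the nonlinear constraint.

\begin{lemma}\label{l:basis}
For every $\Q\in\Htrace(3,3)$ there is a positively oriented orthonormal basis $\bbf^1,\bbf^2,\bbf^3$ in which $\Q_{i11}=\Q_{i22}$ for $i=1,2,3$, and $\Q_{123}\ge0$.
\end{lemma}

\begin{proof}
The symmetric, traceless $3\times3$ matrices form a space of dimension five. The three linear equations $\langle\Q_i,A\rangle=0$ therefore have linearly independent solutions $B$ and $C$ in this space. The function $\det(B\cos\theta+C\sin\theta)$ takes opposite values at $\theta=0$ and $\theta=\pi$, so there is a solution $A\neq0$ with $\det A=\tr A=0$. After scaling, its eigenvalues are $1,-1,0$. If $\bbf^1,\bbf^2,\bbf^3$ are corresponding orthonormal eigenvectors, then for every $\ba\in\R^3$
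\[
0=\langle\eta_\Q(\ba),A\rangle=\Q(\ba,\bbf^1,\bbf^1)-\Q(\ba,\bbf^2,\bbf^2).
\]
This identity is preserved if we reverse $\bbf^3$ or exchange $\bbf^1$ and $\bbf^2$. We use the first operation to make $\Q(\bbf^1,\bbf^2,\bbf^3)\ge0$, and then the second to fix the orientation.
\end{proof}

\section{Recovery of the tetrahedral frame}\label{s:recovery}

\subsection{Tensors in $\V$ and tetrahedral frames}

We can now prove the recovery theorem of \cite{GKMS}.

\begin{theorem}\label{t:recovery}
The set $\V$ is a smooth submanifold of $\Htrace(3,3)$, and the map
\[
\Phi(R)=R\star\Q^0=\sum_{\ell=1}^4R\bv^\ell\otimes R\bv^\ell\otimes R\bv^\ell
\]
induces a diffeomorphism from $SO(3)/T$ onto $\V$. Every $\Q\in\V$ has the form \eqref{e:moment}, with vectors $\bb^1,\ldots,\bb^4\in\mathbb S^2$ satisfying
\[
\langle\bb^i,\bb^j\rangle=\tfrac13(4\delta_{ij}-1),
\]
and these four vectors are exactly the maximizers of $\mu_\Q$ on $\mathbb S^2$.
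\end{theorem}

\begin{proof}
\textbf{Step 1.} We claim that $\Phi(SO(3))=\V$. By Lemma~\ref{l:standard} and rotation invariance, $\Phi$ takes values in $\V$. Conversely, let $\Q\in\V$ and work in the basis of Lemma~\ref{l:basis}. Write $t_i=\Q_{i11}=\Q_{i22}$ and $s=\Q_{123}\ge0$. The trace condition gives $\Q_{i33}=-2t_i$, so
\[
\Q_1=\begin{pmatrix}t_1&t_2&t_3\\t_2&t_1&s\\t_3&s&-2t_1\end{pmatrix},
\qquad
\Q_3=\begin{pmatrix}t_3&s&-2t_1\\s&t_3&-2t_2\\-2t_1&-2t_2&-2t_3\end{pmatrix}.
\]
By \eqref{e:constraint} these matrices have the same norm, and therefore
\begin{equation}\label{e:squares}
0=|\Q_3|^2-|\Q_1|^2=2t_1^2+6t_2^2+4t_3^2.
\end{equation}
Thus every component of $\Q$ with a repeated index vanishes. Then $2s^2=|\Q_1|^2=\frac{32}{27}$, so $s=s_0$. By Lemma~\ref{l:standard}, $\Q=\Phi(R)$ for the rotation $R$ with $R\be^i=\bbf^i$.

\medskip
\noindent\textbf{Step 2.} If $\Q=\Phi(R)$, the vectors $\bb^\ell=R\bv^\ell$ satisfy \eqref{e:moment} and have the stated inner products. By \eqref{e:equiv} and Lemma~\ref{l:standard}, they are exactly the maximizers of $\mu_\Q$ on $\mathbb S^2$. In particular, $\Phi(R)=\Phi(R')$ if and only if the sets $\{R\bv^\ell\}$ and $\{R'\bv^\ell\}$ coincide, that is, if and only if $RT=R'T$. Hence $\Phi$ induces a smooth bijection $SO(3)/T\to\V$.

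\medskip
\noindent\textbf{Step 3.} It remains to see that this bijection is an embedding. Let $\Omega$ be skew-symmetric and put $c(\tau)=e^{\tau\Omega}\star\Q^0$. If the derivative of $\Phi(Re^{\tau\Omega})=R\star c(\tau)$ vanishes at $\tau=0$, then $c'(\tau)=e^{\tau\Omega}\star c'(0)=0$ for all $\tau$. By Step 2, $e^{\tau\Omega}$ stays in the finite group $T$, so $\Omega=0$. The induced map is thus an injective immersion of the compact manifold $SO(3)/T$ into $\Htrace(3,3)$. Such a map is a diffeomorphism onto an embedded submanifold \cite[Propositions 4.22 and 5.2]{Lee}.
\end{proof}

\subsection{Recovery by diagonalization}

The proof shows that the frame can also be found without any maximization. For fourth order tensors with cubic symmetry, an analogous procedure, which diagonalizes a solution of a linear system, is due to Abramian, Desmorat, Desmorat, Kolev and Olive \cite[Theorem 4.9]{ADDKO}.

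\begin{corollary}
Let $\Q\in\V$. For every symmetric matrix $B$ outside a union of three hyperplanes, the matrix
\[
A=B-\frac{27}{32}\sum_{i=1}^3\langle\Q_i,B\rangle\,\Q_i
\]
has simple eigenvalues. If $\bg^1,\bg^2,\bg^3$ are orthonormal eigenvectors of $A$, with signs chosen so that $\Q(\bg^1,\bg^2,\bg^3)>0$, then the frame of $\Q$ consists of the vectors $\sum_iv_i^\ell\,\bg^i$, $\ell=1,\ldots,4$.
\end{corollary}

\begin{proof}
By the constraint, $B-A$ is the orthogonal projection of $B$ onto the range of $\eta_\Q$. In the basis $\bbf^i$ of Step 1, this range consists of all symmetric matrices with zero diagonal, so $A$ is the diagonal part of $B$. Its eigenvalues are simple unless two diagonal entries of $B$ agree. When they are simple, the $\bg^i$ are the $\bbf^i$ up to order and signs. With the stated choice of signs, $\Q$ has the same components in the basis $\bg^i$ as $\Q^0$ has in the canonical basis, and Lemma~\ref{l:standard} applies.
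\end{proof}

\begin{remark}
The scaled isometry of \cite[Theorem 6.5]{GKMS} can be read off in the same coordinates. Let $\Omega\bx=\omega\times\bx$ in Step 3. Since $\Q^0(\bx,\bx,\bx)=6s_0x_1x_2x_3$, we have
\[
c'(0)(\bx,\bx,\bx)=-6s_0\bigl[\omega_1x_1(x_2^2-x_3^2)+\omega_2x_2(x_3^2-x_1^2)+\omega_3x_3(x_1^2-x_2^2)\bigr].
\]
Each $\omega_i$ contributes six components equal to $\pm2s_0\omega_i$, so $|c'(0)|^2=24s_0^2|\omega|^2=\frac{128}{9}|\omega|^2$. A curve of unit quaternions with speed one has angular speed two, which gives the constant $\frac{512}{9}$ found there.
\end{remark}

\section{Discussion}\label{s:discussion}

The approach through an extremum can itself be carried out much more briefly than in \cite{GKMS}, so it is the right point of comparison. One maximizes $\Q(\bx,\bx,\bx)$ on the sphere, uses the Lagrange condition to see that the maximizer $\bb$ is an eigenvector of $\eta_\Q(\bb)$, and diagonalizes this matrix. The constraint equations then force a double eigenvalue and leave a harmonic cubic on the plane $\bb^\perp$. That cubic has to be classified and normalized by a further rotation, and the outcome has to be matched with a tetrahedron having a vertex at $\bb$. The determinant is not a monomial in these coordinates, so its maximizers need another change of basis or a separate argument.

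The kernel selects the twofold axes of the tetrahedron instead of a vertex, and the later stages then disappear. After one diagonalization, the single equation \eqref{e:squares} and the normalization of $s$ give the final form of $\Q$. There is no critical point analysis, no distinction of cases and no planar problem, and the same coordinates display the maximizers of $\mu_\Q$.

Lemma~\ref{l:basis} uses the dimension in an essential way: a nonzero, singular, traceless symmetric $3\times3$ matrix has only one possible spectrum up to scale. Some such restriction is unavoidable, since in dimension four the corresponding constraint has two orbits of solutions, only one of which comes from the regular simplex \cite[Theorems 1.8 and 1.10]{Fox}.

\end{document}
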